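# The Echo Waveform of an Accreting Exotic Compact Object

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exotic compact object (ECO) that accretes can be overtaken by its event horizon. A recent numerical study reported that its echoes are compressed and suppressed before they disappear. We treat this problem analytically, for scalar, electromagnetic and axial gravitational perturbations of a Vaidya exterior with a moving reflecting surface. We prove that the signal is the echo train of a static ECO with three changes: the echoes are timed by a clock built from the event horizon, each is stretched in proportion to the current mass, and the train stops after a computable number of echoes. The error bound is uniform in time and in the number of echoes, and the total accreted mass need not be small. We also obtain the shape of an echo that is interrupted by the horizon. For the surface law of the numerical study, at any accretion rate, the cavity round trip is never shorter than its static value, up to a correction of the order of the surface's offset from the horizon.

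## I. Introduction

The ringdown of a compact object probes the geometry near its photon sphere. If the object has a reflecting surface in place of a horizon, radiation is trapped between that surface and the potential barrier, and leaks out as gravitational-wave echoes [1]. For a static ECO this signal is understood in detail. Mark, Zimmerman, Du and Chen [2] expressed every echo through the reflection and transmission amplitudes of a black hole (BH).

Much less is known when the object evolves. Carballo-Rubio, Kumar and Lu [3] showed that causality prevents a sufficiently compact object from outgrowing its horizon during accretion. Chen *et al.* [4] traced rays in the Vaidya geometry and found that horizon formation can redshift an echo or remove it; related backreaction arguments appear in Refs. [5, 6]. Unequal echo intervals were found numerically in other time-dependent models [7, 8], and Ref. [8] noted that the delay should follow the mass if the compactness is held fixed. Waves on geometries with dynamical trapped regions were evolved in Ref. [9], and the ringdown of Vaidya BHs was studied in Refs. [10–12]. The closest work is that of Sharma, Chakravarti and Sarkar [13]. They evolved a scalar field outside an accreting ECO for one mass profile, and reported echoes that crowd together, weaken, and end when the surface crosses the event horizon. To our knowledge, no waveform with a controlled error has been derived for this system.

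In this work, we derive such a waveform. Our main result, Eq. (36), extends the construction of Ref. [2] to an ECO that accretes and becomes a BH. It covers every monotone mass history, a class of surface motions that includes the one in Ref. [13], and spins 0, 1 and 2. Its error is small when the object is very compact, the background changes slowly near the echo times, and the crossing falls between two reflections. A crossing during a reflection is treated separately. The result confirms the termination of the echoes reported in Ref. [13], but the echoes before it are stretched rather than compressed, and keep their static amplitudes. We also prove bounds on the round-trip time and on the radiated energy that hold at any accretion rate.

Section II sets up null coordinates adapted to the event horizon, and Section III describes the surface in these coordinates. Section IV develops the estimates for the wave equation. Section V gives the results, and Section VI discusses their scope.

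*Notational Convention.* We set $G=c=1$, use signature $(-,+,+,+)$, and measure lengths in units of the initial mass unless stated otherwise. We write $\langle t\rangle=1+|t|$ and $[t]_+=\max(t,0)$. From here on $C$ and $c$ denote positive constants. They may depend on the mass ratio $\lambda$, the spin and multipole, the constant $B$ in Eq. (11), the incident pulse, a decay exponent $k\ge3$, and any radius declared fixed. They do not otherwise depend on the mass history, the surface, or the number of echoes.

## II. Vaidya Geometry and the Horizon Clock

The exterior metric is

$$ds^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2m(v)}r. \tag{1}$$

The mass is smooth and nondecreasing, with limits $m_{\rm i}>0$ and $m_{\rm f}=\lambda m_{\rm i}$. The derivative along outgoing radial rays is $D=\partial_v+\frac12F\partial_r$. A multipole $\ell\ge s$ of spin $s$ obeys

$$2\,\partial_rD\psi=W\psi,\qquad W=\frac{\Lambda}{r^2}+\frac{2(1-s^2)m}{r^3},\qquad \Lambda=\ell(\ell+1). \tag{2}$$

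For $s=0,1$ this is the equation of Ref. [10]. For $s=2$ it is the axial master equation when the angular velocity of the null fluid is unperturbed [12, 14]. In all cases $W>0$ for $r\ge2m$.

The event horizon solves $2r_H'=1-2m/r_H$ with $r_H\to2m_{\rm f}$ at late times. Writing this as $(r_H-2m)'=(r_H-2m)/(2r_H)-2m'$ gives

$$r_H(v)-2m(v)=2\int_v^\infty m'(w)\exp\Big[-\int_v^w\frac{dv'}{2r_H}\Big]dw. \tag{3}$$

Hence $2m\le r_H\le2m_{\rm f}$ and $0\le r_H'<\frac12$. We define

$$\kappa=\frac m{r_H^2},\qquad \Theta=\int^v\kappa\,dv,\qquad \tau=\Theta-\ln r_H, \tag{4}$$

and call $\tau$ the horizon clock. Note that $c\le\kappa\le C$.

Outside the horizon let $y=r/r_H$, $z=1-1/y$ and $X(y)=y+\ln(y-1)$, so that $dX/dy=1/z$. The horizon equation gives $Dy=z[1-2r_H'(1+y)]/(2r_H)$, and therefore

$$DX=\tau'-(y-1)\frac{r_H'}{r_H},\qquad D\ln(r_Hz)=\frac m{r^2}+z\frac{r_H'}{r_H}. \tag{5}$$

Follow the outgoing ray through $(v,r)$ backward in the metric (1), ignoring the ECO. Integrating along it, set

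$$J=\int_{-\infty}^v(y-1)\,d\ln r_H,\qquad \gamma=\exp\int_{-\infty}^vz\,d\ln r_H,\qquad U=\tau-X-J. \tag{6}$$

The first of Eqs. (5) shows that $DU=0$, so $U$ is an exact retarded time.

The radial separation of neighboring rays grows at the rate $F_r/2=m/r^2$. By the second of Eqs. (5), it is proportional to $r_Hz/\gamma$. Differentiating $J$ under the integral then gives $J_r=(\gamma/r_Hz)\int(z/\gamma)\,d\ln r_H=(\gamma-1)/(r_Hz)$, so

$$U_r=-\frac{\gamma}{r_Hz}. \tag{7}$$

Both $r$ and $r-r_H$ increase along the ray, and $r_H$ varies by at most a factor $\lambda$. Using also $y-1=yz$, we find

$$1\le\gamma\le\lambda,\qquad \ln\gamma\le J\le\min\{(\lambda-1)(y-1),\ \lambda y\ln\gamma\}. \tag{8}$$

In the coordinates $(U,\Theta)$, Eq. (2) becomes

$$\psi_{U\Theta}+Q\psi=0,\qquad Q=\frac{r_HzW}{2\kappa\gamma}=\frac z{a\gamma}\Big[\frac\Lambda{y^2}+\frac{(1-s^2)a}{y^3}\Big], \tag{9}$$

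where $a=2m/r_H\in[1/\lambda,1]$. Setting $a=\gamma=1$ gives the dimensionless Regge–Wheeler potential, which we denote by $Q_0(x)$ with $x=X(y)$.

## III. Accreting ECO Geometry

Any timelike spherical surface $r=R(v)$ satisfies

$$R'=\frac12\Big(1-\frac{2m}R\Big)-\epsilon(v),\qquad\epsilon>0. \tag{10}$$

We consider smooth surfaces that lie outside the event horizon for $v<v_*$, cross it at $v_*$, and obey

$$\epsilon\le\bar\epsilon\le\frac1{8\lambda},\qquad \int_{-\infty}^{v_*}[(\ln\epsilon)']_+\,dv\le B. \tag{11}$$

The model of Ref. [13] has constant $\epsilon$. A surface of fixed radius, as in Ref. [4], has nonincreasing $\epsilon$. Both have $B=0$.

The distance $\delta=R-r_H$ obeys $\delta'=mz/r_H-\epsilon$. If $\delta\ge8\lambda m_{\rm f}\bar\epsilon$, then $z\ge2\lambda\bar\epsilon$ and $\delta'\ge0$, so the surface could never cross. Thus $\delta\le8\lambda m_{\rm f}\bar\epsilon$ at all times. By Eq. (8), $y$, $\gamma$ and $e^J$ all equal $1+O(\bar\epsilon)$ on the surface.

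Let $U_s(v)=U(v,R(v))$. Equations (6) and (7) give

$$U_s'=\frac{\epsilon\gamma}{r_Hz},\qquad e^{-U}=r_Hz\,y\,e^{y+J-\Theta}. \tag{12}$$

Their product is $-(e^{-U_s})'$, and $e^{-U_s}$ vanishes at $v_*$. Hence

$$e^{-U_s(v)}=\int_v^{v_*}[1+O(\bar\epsilon)]\,\epsilon(w)\,e^{1-\Theta(w)}\,dw. \tag{13}$$

This is the ray-tracing function of the surface regarded as a moving mirror [15]. Since $\epsilon(w)\le e^B\epsilon(v)$ for $w\ge v$, Eqs. (12) and (13) imply that $z\le C\epsilon$ and $U_s'\ge c$ on the surface.

Equation (13) already constrains the echo delay. Put

$$L(v)=\ln\frac1{2\epsilon(v)}-1. \tag{14}$$

Suppose that $\epsilon$ is nonincreasing and $\bar\epsilon$ is small. Let a ray leave the surface at $v_a$, reach a fixed $y=y_b>1$ at $v_b$, and turn back along $v=v_b$. Introduce $\zeta=\Theta+\ln r_H$, for which $\zeta'=1/(2r_H)$ and $e^{-\Theta}dv=2r_H^2e^{-\zeta}d\zeta$. We bound the constant value of $e^{-U}$ on the ray from below at $v_b$, using Eq. (6). We bound it from above at $v_a$, using Eq. (13) with the integral split at $v_b$:

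$$r_H^2(v_b)\,e^{X(y_b)-\zeta_b}\le e^{-U}\le(1+C\bar\epsilon)\,e^{-L(v_a)}\,r_H^2(v_b)\big(e^{-\zeta_a}+\lambda^2e^{-\zeta_b}\big).$$

It follows that $\zeta_b-\zeta_a\ge L(v_a)+X(y_b)-C\bar\epsilon$. Because $\zeta'\le1/[4m(v_a)]$ after $v_a$,

$$v_b-v_a\ \ge\ 4m(v_a)\,\big[L(v_a)+X(y_b)-C\bar\epsilon\big]. \tag{15}$$

Up to $O(\bar\epsilon)$, the right side is the round-trip time of a static ECO with mass $m(v_a)$ and parameter $\epsilon(v_a)$. No restriction on the accretion rate has been used.

## IV. Analytical Implementation

We impose $\psi=0$ on the surface for $v<v_*$. Afterward the domain is $r>r_H$, and no boundary condition is needed. Radiation is sent in from past null infinity, and the field energy vanishes as $v\to-\infty$. Smooth, compactly supported data give a solution by Picard iteration in null coordinates, and the energy estimate below extends it to all data of finite energy.

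The argument has three stages. We first prove a stability estimate that is independent of the compactness. We then build a trial waveform, and finally bound the amounts by which it fails to solve the problem.

### A. Energy estimate

An expanding mirror does work on the field. The Doppler factor $F/(2\epsilon)$ diverges as $\epsilon\to0$ at fixed accretion rate, so the usual Kodama energy gives no uniform control. We use the multiplier method [16], which has also been applied to a reflecting Oppenheimer–Snyder star [17], with a vector field adapted to both the horizon and the surface.

Let $\rho=\max\{r_H,(1-2\epsilon)R\}$ for $v\le v_*$, and $\rho=r_H$ afterward. This function is locally Lipschitz. Define

$$E[\chi](v)=\int\Big(\beta\chi_r^2+\frac12W\chi^2\Big)dr,\qquad \beta=\frac12\Big(1-\frac\rho r\Big), \tag{16}$$

where the integral runs over the exterior. There $0\le\beta\le z/2$.

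Suppose that $2\partial_rD\chi=W\chi+S$. Write $p=D\chi$, $q=\chi_r$ and $\xi=F/2-\beta=(\rho-2m)/(2r)\ge0$. The equation reads $2p_r=2Dq+F_rq=W\chi+S$, and direct differentiation gives

$$
\begin{aligned}
&\partial_v\Big(\beta q^2+\frac W2\chi^2\Big)+\partial_r\Big(\frac F2\beta q^2-p^2+\frac{\xi W}2\chi^2\Big)\\
&\quad=\Big(\frac{\rho-2m}{4r^2}-\frac{\rho'}{2r}\Big)q^2+\frac12\big[W_v+(\xi W)_r\big]\chi^2+S(\beta q-p).
\end{aligned}\tag{17}
$$

When $\rho=r_H$ we have $\rho-2m=2r_Hr_H'$, and the coefficient of $q^2$ is $r_H'(r_H-r)/(2r^2)\le0$. On the set $I$ of times at which $\rho>r_H$, we have $\rho-2m=2RR'$, so $R'>0$. There the coefficient is

$$\frac{R'(R-r)}{2r^2}+\frac{(\epsilon R)'}r\le[(\ln\epsilon R)']_+\,\beta,$$

because $\beta\ge\epsilon R/r$.

Next, $(W/r)_r=-[3\Lambda+8(1-s^2)m/r]/r^4<0$ for $r\ge2m$, so $(\xi W)_r\le0$. Also $W_v\le0$ for $s=1,2$, and $W_v\le m'W/[(\Lambda+1)m]$ for $s=0$. The first two terms on the right of Eq. (17) therefore integrate to at most $gE$, where

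$$g=\mathbf 1_I\,[(\ln\epsilon R)']_++\frac{\delta_{s0}}{\Lambda+1}\frac{m'}m. \tag{18}$$

On the surface put $b(v)=\chi(v,R(v))$, so that $\epsilon q=p-b'$. Put also $\Gamma=\beta/\epsilon=\min\{1,z/(2\epsilon)\}$. Integrating Eq. (17) in $r$ gives

$$E'\le gE+p_\infty^2+\int S(\beta q-p)\,dr+\Big[\Gamma(p-b')^2-p^2+\frac{\epsilon-\beta}2Wb^2\Big]_{r=R}, \tag{19}$$

where $p_\infty(v)$ is the limit of $p$ as $r\to\infty$. For $v>v_*$ the bracket is replaced by $-p^2$ at the horizon.

The growth factor $\mathcal G=\exp\int g\,dv$ is bounded uniformly. Indeed, Eq. (10) gives $mR'/R^2=R''+m'/R+\epsilon'$. Integration over the set where $R'>0$ yields

$$\int\frac m{R^2}[R']_+\,dv\le\frac12+\frac12\ln\lambda+B\bar\epsilon.$$

Together with Eq. (11), this gives $\mathcal G\le C$.

For constant $\epsilon$ the bound is explicit. The function $R'\exp(-\int m/R^2\,dv)$ is nonincreasing, so the set where $R'>0$ is a single interval. On it $(1-2\epsilon)R>2m_{\rm i}$. Moreover $(1-2\epsilon)R\le2m_{\rm f}$, since otherwise the surface would expand forever. Hence $\int_IR'/R\,dv\le\ln\lambda$, and

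$$\mathcal G\le\lambda^{1+\delta_{s0}/(\Lambda+1)}\qquad(\epsilon\ \text{constant}). \tag{20}$$

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $L^1$ and $L^2$ norms in $r$. Integrating $2p_r=W\chi+S$ from infinity gives $|p|\le|p_\infty|+C\sqrt E+\frac12\|S\|_1$. We insert this in Eq. (19), use $\Gamma\le1$, and apply Gronwall's inequality. On any time interval with initial energy $E_0$,

$$
\begin{aligned}
\sup\sqrt E\le{}&C\sqrt{E_0}+C\int\big(\|S\|_1+\|S\|_2+|b'|\big)dv\\
&+C\Big[\int\big(p_\infty^2+\|S\|_1^2+\Gamma b'^2+\epsilon b^2\big)dv\Big]^{1/2}.
\end{aligned}\tag{21}
$$

The terms containing $b$ are present only for $v<v_*$.

### B. Trial waveform

Consider the Schwarzschild equation $\Psi_{u\theta}+Q_0(x)\Psi=0$ with $x=\theta-u$. Its standard modes behave as

$$
\begin{array}{lll}
&x\to-\infty&x\to+\infty\\[2pt]
\Phi^{\rm in}_\omega:&\mathcal Te^{-i\omega\theta}&e^{-i\omega\theta}+\mathcal R^{\rm in}e^{-i\omega u}\\[2pt]
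\Phi^{\rm up}_\omega:&e^{-i\omega u}+\mathcal Re^{-i\omega\theta}\quad&\mathcal Te^{-i\omega u}.
\end{array}\tag{22}
$$

Here $\omega$ is $4M$ times the physical frequency for a BH of mass $M$. For real $\omega\ne0$ one has $|\mathcal R|^2+|\mathcal T|^2=1$ and $\mathcal T\ne0$.

Take a real pulse $f(t)=\int\hat f(\omega)e^{-i\omega t}d\omega$, with $\hat f$ smooth and compactly supported away from $\omega=0$. General pulses are treated in Section V. Following Ref. [2], define the prompt wave and the echoes by

$$\Psi_0=\int\hat f\,\Phi^{\rm in}_\omega\,d\omega,\qquad \Psi_n=-\int\hat f\,\mathcal T(-\mathcal R)^{n-1}\Phi^{\rm up}_\omega\,d\omega\quad(n\ge1). \tag{23}$$

The part of $\Psi_n$ that travels toward the surface is

$$f_n(\theta)=\int\hat f\,\mathcal T(-\mathcal R)^ne^{-i\omega\theta}d\omega\quad(n\ge0),\qquad f_{-1}=0. \tag{24}$$

On each half-line in $x$, the modes have the form $A\,e^{-i\omega u}+\tilde A\,e^{-i\omega\theta}$. The radial equation has a regular singular point at $y=1$ and an irregular one of rank one at infinity. The standard theory of such points [18] shows that the amplitudes $A,\tilde A$ are bounded and smooth in $\omega\ne0$. Their $x$-derivatives are $O(e^x)$ as $x\to-\infty$ and $O(x^{-2})$ as $x\to+\infty$. These bounds hold locally uniformly in $\omega$, and for all $\omega$-derivatives.

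We may therefore integrate by parts $k$ times in $\omega$. With $P=\langle u\rangle^{-k}+\langle\theta\rangle^{-k}$, this gives

$$|\Psi_n|+|\partial_\theta\Psi_n|\le c_nP,\qquad |\partial_u\Psi_n|\le c_n\big(\langle u\rangle^{-k}+\langle x\rangle^{-2}\langle\theta\rangle^{-k}\big), \tag{25}$$

and, for $x\le C$,

$$\Psi_n=f_n(\theta)-f_{n-1}(u)+\varrho_n,\qquad |\varrho_n|+|\partial_u\varrho_n|+|\partial_\theta\varrho_n|\le c_ne^xP. \tag{26}$$

The function $f_n(t)$ and its first two derivatives are bounded by $c_n\langle t\rangle^{-k}$. We can take $c_n=C\langle n\rangle^k\mathcal R_0^{\,n}$, where $\mathcal R_0<1$ is the maximum of $|\mathcal R|$ on the support of $\hat f$. Thus $\sum c_n<\infty$, which makes our bounds independent of the number of echoes.

Choose a time $v_0<v_*$ for the incident pulse. As long as $v_n<v_*$, let $v_{n+1}$ be the first later time at which

$$\tau(v_{n+1})=\tau(v_n)+L(v_n). \tag{27}$$

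Since $L\ge c$ and $\tau'\le C$, there is a first index $N$ with $v_N\ge v_*$. Set $M_n=m(v_n)$. The trial waveform is

$$\psi_{\rm tr}=\sum_{n=0}^N\Psi_n(u_n,\theta_n),\qquad u_n=U-\tau(v_n),\quad\theta_n=\Theta-\Theta(v_n). \tag{28}$$

Besides $\bar\epsilon$, two numbers control its accuracy. The first is $d=\min_n|\Theta(v_n)-\Theta(v_*)|$, the separation of the crossing from the nearest $v_n$. We assume for now that $d\ge1$. The second is any $\mu\in(0,1]$ such that

$$\Big|\ln\frac{m(v)}{M_n}\Big|\le\mu\langle v-v_n\rangle,\qquad \Big|\ln\frac{\epsilon(v)}{\epsilon(v_n)}\Big|\le\mu\langle v-v_n\rangle. \tag{29}$$

The first condition is required for $n\le N$ and all $v$, and the second for $n<N$ and $v\le v_*$.

For constant $\epsilon$ one may take $\mu=\sup m'$, if this is at most one. Fast accretion is also allowed: if the mass changes only at distance at least $\Delta$ from every $v_n$, then $\mu=(\ln\lambda)/\Delta$ works for large $\Delta$.

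### C. Residuals

*Wave equation.* Integrating Eq. (3) by parts and using Eq. (29) gives $r_H-2m\le C\mu\langle\theta_n\rangle$. Hence

$$1-a+\Big|\ln\frac{r_H(v)}{r_H(v_n)}\Big|\le C\mu\langle\theta_n\rangle. \tag{30}$$

Along the backward ray from $(v,r)$ we have $z\le e^X\le e^{\tau-U}$. At its endpoint $\tau-U\le Cy$ by Eq. (8), and $\tau(w)-\tau(v)\le\ln\lambda-c(v-w)$ for $w\le v$. Thus $z(w)\le\min\{1,e^{-c(w_0-w)}\}$ with $w_0=v-Cy$, where $y$ is the value at the endpoint. Integration by parts in Eq. (6) gives

$$\ln\gamma\le\int_{-\infty}^{w_0}c\,e^{-c(w_0-w)}\ln\frac{r_H(v)}{r_H(w)}\,dw\le C\mu(\langle\theta_n\rangle+y).$$

The potential in the equation for $\Psi_n$ is evaluated at

$$x_n=\theta_n-u_n=X(y)+J+\ln[r_H(v)/r_H(v_n)].$$

Differentiating $Q_0$ shows that $|d\ln Q_0/dx|\le C/y$ at $x=X(y)$. By Eq. (8), the shift $J\ge0$ changes $\ln Q_0$ by at most $CJ/y\le C\ln\gamma$. Comparison with Eq. (9) now gives

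$$\Big|\ln\frac{Q_0(x_n)}Q\Big|\le C\Big(1-a+\ln\gamma+\Big|\ln\frac{r_H(v)}{r_H(v_n)}\Big|\Big)\le C\min\{1,\mu(\langle\theta_n\rangle+y)\}. \tag{31}$$

The $n$th term of Eq. (28) solves Eq. (2) with the source $S_n=W[Q_0(x_n)/Q-1]\Psi_n$. Dropping the index on $u_n$ and $\theta_n$, we have

$$|S_n|\le Cc_n\,y^{-2}\min\{1,\mu(\langle\theta\rangle+y)\}\,P.$$

We bound $\|S_n\|_1+\|S_n\|_2$ in three regions.

1. Where $|u|\ge|\theta|/2$ or $|\theta|\le1$, we have $P\le C\langle\theta\rangle^{-k}$. Integration in $y$ gives $Cc_n\,\mu\ln(2/\mu)\langle\theta\rangle^{1-k}$.
2. Where $|u|<|\theta|/2$ and $\theta<-1$, we have $y-1\le\lambda e^{\theta/2}$. The contribution is at most $Cc_n\,\mu\langle\theta\rangle e^{\theta/4}$.
3. Where $|u|<|\theta|/2$ and $\theta>1$, we have $c\theta\le y\le C\theta$ and $|dr/du|\le C$. The contribution is at most $Cc_n\,\theta^{-2}\min\{1,\mu\theta\}$.

Integrating in time and summing, the total source $S=\sum S_n$ satisfies

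$$\int(\|S\|_1+\|S\|_2)\,dv+\Big(\int\|S\|_1^2\,dv\Big)^{1/2}\le C\mu\ln\frac2\mu. \tag{32}$$

*Boundary condition.* By Eq. (26), the value of $\psi_{\rm tr}$ on the surface is

$$b=\sum_{n=0}^{N-1}\big[f_n(\theta_n)-f_n(u_{n+1})\big]+f_N(\theta_N)+\sum_{n=0}^N\varrho_n. \tag{33}$$

Since $\Theta'\ge c$ and $U_s'\ge c$, Eq. (25) gives $\int b^2dv\le C$. It remains to bound

$$\|b\|_*=\int|b'|\,dv+\Big(\int\Gamma b'^2dv\Big)^{1/2}.$$

Equation (12) gives $\Gamma U_s'\le C$, and clearly $\Gamma\Theta'\le C$. Consequently, on any part of the surface, a function $h(u_n)$ or $h(\theta_n)$ has $*$-norm at most $C(\|h'\|_{L^1}+\|h'\|_{L^2})$, with the norms taken over the corresponding range of its argument.

On the surface $\theta_N\le-d$, so $\|f_N(\theta_N)\|_*\le Cd^{1-k}$. Also $e^{x_n}\le Cz$, so $e^{x_n}(\Theta'+U_s')\le C\bar\epsilon$ and $\|\varrho_n\|_*\le Cc_n\bar\epsilon$.

For the $n$th bracket in Eq. (33), write $\theta=\theta_n$, $u=u_{n+1}$ and $\sigma_n=\Theta(v_*)-\Theta(v_n)\ge d$. Equations (13) and (27) give

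$$e^{-u}=\int_\theta^{\sigma_n}H(t)\,e^{-t}dt,\qquad H=\frac{[1+O(\bar\epsilon)]\,\epsilon}{2\kappa\,\epsilon(v_n)\,r_H(v_n)}. \tag{34}$$

Let $\nu=\mu+\bar\epsilon$. Since $2\kappa=a/r_H$, Eqs. (29) and (30) show that $|\ln H(t)|\le C\nu\langle t\rangle$. Together with Eq. (11), this gives $H\le C$ for $t\ge-1/\nu$.

Put $K=\min\{d/2,1/\nu\}$. For $|\theta|\le K$, the quantity

$$e^{\theta-u}=\int_0^{\sigma_n-\theta}H(\theta+t)e^{-t}dt$$

lies between two positive constants and equals $1+O(\nu\langle\theta\rangle+e^{-d/2})$. Since $du/d\theta=He^{u-\theta}$, both $u-\theta$ and $du/d\theta-1$ are $O(\nu\langle\theta\rangle+e^{-d/2})$. By the mean value theorem, this range contributes at most $Cc_n(\nu+e^{-d/2})$ to the $*$-norm.

Outside this range, monotonicity gives $|u|\ge K-C$, and each of the two terms contributes at most $Cc_nK^{1-k}$. We sum over $n$ and, since $k$ is arbitrary, replace it by $k+1$:

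$$\|b\|_*\le C(\mu+\bar\epsilon+d^{-k}). \tag{35}$$

## V. Results

Let $\psi$ be the exact solution with incident pulse $f\big((v-v_0)/4M_0\big)$ at past null infinity. We apply Eq. (21) to $\chi=\psi_{\rm tr}-\psi$. Its source and boundary value were bounded in Eqs. (32) and (35), so only the incoming radiation and the initial energy remain.

The incident pulse of $\psi_{\rm tr}$ is $f(\theta_0)$. Put $t_n=(v-v_n)/4M_n$. The ratio $\theta_n/t_n$ lies between two positive constants, and Eq. (30) gives

$$\frac{d\theta_n}{dt_n}=1+O(\mu\langle t_n\rangle),\qquad\theta_n=t_n+O(\mu\langle t_n\rangle^2).$$

Hence $\int p_\infty^2dv\le C\mu^2$ for $\chi$.

For any function $\Psi(u_n,\theta_n)$, Eqs. (7), (9) and (31) give

$$E[\Psi]\le C\int(\Psi_u^2+Q_0\Psi^2)\,du,$$

where the integral is the Schwarzschild energy flux through the exterior part of the slice. As $v\to-\infty$, both $U_s$ and $\Theta$ tend to $-\infty$, so $E[\psi_{\rm tr}]\to0$ by Eq. (25).

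This proves our main result. *For every mass history and surface satisfying Eqs. (11) and (29), with $d\ge1$, and for every $k$,*

$$\boxed{\ \sup_{v\in\mathbb R}\,E\Big[\psi-\sum_{n=0}^N\Psi_n(u_n,\theta_n)\Big]^{1/2}\le C\eta,\qquad \eta=\mu\ln\frac2\mu+\sqrt{\bar\epsilon}+d^{-k}.\ } \tag{36}$$

*The constant is independent of the compactness and of $N$.*

The pulses used above are dense in the norm $\|f'\|_{L^2}$. The exact solution depends continuously on the pulse in this norm, uniformly in the background, by Eq. (21). Each $\Psi_n$ does so by the flux comparison above and Schwarzschild energy conservation. For any pulse of finite energy, including a Gaussian, the error therefore tends to zero as $\eta\to0$ with $N$ bounded.

### A. Static limit

As a check, take $m$ and $\epsilon$ constant, so that $v_n=v_0+4mLn$. The outgoing spectrum of Eq. (28) is

$$\hat f\Big[\mathcal R^{\rm in}-\sum_{n=1}^N\mathcal T^2(-\mathcal R)^{n-1}e^{in\omega L}\Big].$$

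As $v_*\to\infty$ this tends to $\hat f\,[\mathcal R^{\rm in}-\mathcal T^2e^{i\omega L}/(1+\mathcal Re^{i\omega L})]$, the static result of Ref. [2] for a Dirichlet surface.

### B. Echoes during accretion

At a fixed radius $r_{\rm obs}>3m_{\rm f}$, the one-dimensional Sobolev inequality gives $|\chi|\le C\sqrt E$. There $x_n$ is bounded and equals $X_n+O(\mu\langle t_n\rangle)$, with $X_n=X(r_{\rm obs}/2M_n)$. Equations (25) and (36) then give, uniformly in $v$,

$$\psi(v,r_{\rm obs})=\sum_{n=0}^N\Psi_n\Big(\frac{v-v_n}{4M_n}-X_n,\ \frac{v-v_n}{4M_n}\Big)+O(\eta). \tag{37}$$

The $n$th term is precisely the $n$th echo of a static ECO of mass $M_n$, excited by the same dimensionless pulse $f$.

*Shape.* Far from the object this term has the profile $-\int\hat f\,\mathcal T^2(-\mathcal R)^{n-1}e^{-i\omega u}d\omega$, which does not involve the mass. Accretion leaves its amplitude unchanged and lengthens it by the factor $M_n/M_0$. Its frequencies and its energy fall by the inverse factor.

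*Spacing.* For constant $\epsilon$, the times $v_n$ are equally spaced in $\tau$. The horizon equation gives

$$\tau'=\frac{(1-2r_H')(1-4r_H')}{4m}\le\frac1{4m},\qquad\text{so}\qquad v_{n+1}-v_n\ge4M_nL. \tag{38}$$

This is the wave counterpart of Eq. (15). As an illustration, take $\epsilon=10^{-7}$ and the masses $0.5$ and $0.65$ in the units of Ref. [13]. The round trip to the photon sphere, $4m[L+X(3/2)]$, is $30.5$ at the initial mass and $39.6$ at the final mass.

*Termination.* The sum contains $N$ echoes. For constant $\epsilon$ and $r_H'<1/4$, the clock is monotone and

$$N=\Big\lceil\frac{\tau(v_*)-\tau(v_0)}L\Big\rceil. \tag{39}$$

Since Eq. (37) holds at all times, horizon formation produces no additional burst above the level $O(\eta)$. The signal ends with the decay of the $N$th echo, which is a perturbation of a Schwarzschild BH of mass $M_N$.

*Total energy.* Setting $S=b=0$ in Eq. (19) gives $E\le\mathcal GE_{\rm in}$, where $E_{\rm in}=\int p_\infty^2dv$. As $v\to\infty$, the part of $\int\beta\psi_r^2dr$ in a fixed range of Bondi time $u_B$ tends to the energy $\int(\partial\psi/\partial u_B)^2du_B$ radiated in that range. For constant $\epsilon$, Eq. (20) yields

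$$E_{\rm out}\le\Big(\frac{m_{\rm f}}{m_{\rm i}}\Big)^{1+\delta_{s0}/(\Lambda+1)}E_{\rm in}. \tag{40}$$

This inequality has no error term and holds at any accretion rate.

### C. An echo interrupted by the horizon

It remains to treat a crossing that occurs while a pulse is being reflected. Fix $N$ and $\sigma=\Theta(v_*)-\Theta(v_{N-1})>0$, and define

$$h(u)=-f_{N-1}\big(-\ln(e^{-u}+e^{-\sigma})\big). \tag{41}$$

The argument of $f_{N-1}$ is the ray-tracing function of an asymptotically null mirror, of the kind used to model Hawking radiation [15]. Let $\Psi_\sigma$ be the finite-energy Schwarzschild solution with no incident radiation and with $\partial_u\Psi_\sigma=h'$ on the past horizon. We show that, *with $\Psi_N$ replaced by $\Psi_\sigma$, the left side of Eq. (36) tends to zero as $\mu,\bar\epsilon\to0$.* In this subsection constants may depend on $N$ and $\sigma$.

For $v\le v_*$, repeat Section IV C with $h(u_N)$ in place of $\Psi_N$. Its source is $-Wh$. The function $h$ is bounded, and is $O(\langle u\rangle^{-k})$ as $u\to-\infty$. Splitting at $u_N=\theta_N/2$ shows that both radial norms of the source are $O(\langle\theta_N\rangle^{-k})$. Their time integrals tend to zero, because $\theta_N\le\sigma-L(v_{N-1})\to-\infty$.

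The earlier reflections have $\sigma_n\to\infty$ and are estimated as before. The term $f_N$ is absent from Eq. (33), and the last bracket becomes $f_{N-1}(\theta)-f_{N-1}(\vartheta)$, where Eq. (34) gives

$$e^{-\vartheta}=e^{-\sigma}+\int_\theta^\sigma H(t)e^{-t}dt.$$

If $H=1$, then $\vartheta=\theta$ exactly. In general $\vartheta-\theta$ and $d\vartheta/d\theta-1$ are $O(\nu\langle\theta\rangle)$ for $-1/\nu\le\theta\le\sigma$, and the remaining tails are bounded as before. By Eq. (21), the error up to $v_*$ tends to zero.

Now fix $\alpha>0$. Choose a profile $\tilde h$ in the pulse class of Section IV B with $\|\tilde h'-h'\|_{L^2}\le\alpha$, and let $\tilde\Psi$ be the corresponding superposition of the modes $\Phi^{\rm up}_\omega$. Since $\theta_N\to-\infty$ uniformly for $v\le v_*$, the bounds (25) and (26) for $\tilde\Psi$ give $E[\tilde\Psi-h]\le C\alpha^2+o(1)$ there.

We restart Eq. (21) at $v_*$ with $\tilde\Psi$ as the last term. There is no longer a surface, and the source tends to zero by Eq. (32). Finally, Schwarzschild energy conservation gives $E[\tilde\Psi-\Psi_\sigma]\le C\alpha^2$ at all times. The limiting error is thus at most $C\alpha$, and $\alpha$ is arbitrary.

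In this limit, the distortion of the last echo depends on the accretion history and the surface motion only through the single number $\sigma$.

## VI. Conclusion and Discussion

We have obtained the waveform of an accreting ECO through horizon formation, with an error bound valid at all times. It is built from the Schwarzschild scattering amplitudes and from the event horizon trajectory, so it can be evaluated without solving a wave equation on the dynamical background. It includes the electromagnetic and axial gravitational cases left open in Ref. [13].

Our results confirm that the echoes end when the horizon overtakes the surface, but they do not support the reported compression. For the surface law of Ref. [13], Eq. (15) excludes a round trip shorter than the static one, up to $O(\epsilon)$, for every mass history. Within its error, Eq. (37) also shows that the echo amplitudes far from the object follow the static sequence until the final reflection. The initial radius and the grid resolution of the dynamical run are not given in Ref. [13], so we do not try to identify the origin of the difference. The signature predicted by this model is a train whose spacing and pulse width grow together with the mass, and which then stops within one echo.

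Several limitations remain. We have not evaluated the constant in Eq. (36) numerically, so the bound gives the scaling of the error but not a tolerance for a particular run. If the mass changes rapidly at an echo time, $\mu$ is not small, and only Eqs. (15) and (40) remain informative. The surface is prescribed and perfectly reflecting, and the perturbation does not backreact. A surface that stays this close to a growing event horizon must also be tuned to the future accretion, as Ref. [4] emphasized. Partial absorption, polar perturbations and rotation are natural next steps.

## References

[1] V. Cardoso, E. Franzin, and P. Pani, Phys. Rev. Lett. **116**, 171101 (2016).

[2] Z. Mark, A. Zimmerman, S. M. Du, and Y. Chen, Phys. Rev. D **96**, 084002 (2017).

[3] R. Carballo-Rubio, P. Kumar, and W. Lu, arXiv:1804.00663.

[4] B. Chen, Y. Chen, Y. Ma, K.-L. R. Lo, and L. Sun, arXiv:1902.08180.

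[5] B. Guo and S. D. Mathur, "Are there echoes of gravitational waves?", Int. J. Mod. Phys. D **31**, 2242009 (2022).

[6] J. Abedi, arXiv:2611.41157.

[7] Y.-T. Wang, Z.-P. Li, J. Zhang, S.-Y. Zhou, and Y.-S. Piao, arXiv:1802.02003.

[8] V. Vellucci, E. Franzin, and S. Liberati, arXiv:2205.14170.

[9] J. Arrechea, S. Liberati, H. Neshat, and V. Vellucci, arXiv:2609.39543.

[10] E. Abdalla, C. B. M. H. Chirenti, and A. Saa, arXiv:gr-qc/0609036.

[11] J. Redondo-Yuste, D. Pereñiguez, and V. Cardoso, arXiv:2312.04633.

[12] L. Capuano, L. Santoni, and E. Barausse, arXiv:2407.06009.

[13] C. Sharma, K. Chakravarti, and S. Sarkar, "Quasinormal Ringdown and Echoes in Accreting Exotic Compact Objects," arXiv:2607.18919.

[14] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979).

[15] G. T. Moore, J. Math. Phys. **11**, 2679 (1970); P. C. W. Davies and S. A. Fulling, Proc. R. Soc. Lond. A **356**, 237 (1977).

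[16] M. Dafermos and I. Rodnianski, "Lectures on black holes and linear waves," arXiv:0811.0354.

[17] F. Alford, "The scattering map on Oppenheimer–Snyder space-time," Ann. Henri Poincaré **21**, 2031 (2020).

[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chaps. 5–7.
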